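\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
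\newcommand{\fso}{\mathfrak{so}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\Chi}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\wm}{\Gamma}
\newcommand{\wl}{\Lambda}
\newcommand{\dw}{\Lambda^+}
\newcommand{\rl}{\Lambda_R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Smooth affine spherical varieties of full rank]{A direct approach to
some families of smooth affine spherical varieties of full rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple complex group. K.~Paulus, G.~Pezzini and
B.~Van Steirteghem determined which $G$-saturated monoids of full rank are
weight monoids of smooth affine spherical $G$-varieties. Their proof rests on
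the classification of wonderful varieties and on a smoothness criterion of
R.~Camus. We deduce their theorem from Luna's slice theorem, the local
structure theorem and a dimension count for a few small Levi subgroups. We also
give short proofs of their other two results: the classification of smooth
affine spherical $(\SL(2)\times\C^\times)$-varieties, and the smoothness of
reflective Delzant monoids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smooth affine spherical varieties are the local models of multiplicity free
Hamiltonian manifolds. Let $K$ be a compact connected Lie group with
complexification $G$, weight lattice $\wl$ and dominant chamber $\ft^+$. For
$a\in\ft^+$, let $G(a)$ be the Levi subgroup of $G$ whose simple roots are those
orthogonal to $a$. F.~Knop \cite[Theorems 10.2 and 11.2]{knop-ham} classified
the compact connected multiplicity free Hamiltonian $K$-manifolds by pairs
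$(\cP,\wl_0)$, where $\cP\subset\ft^+$ is the moment polytope and the subgroup
$\wl_0\subset\wl$ encodes the generic isotropy group. \emph{A pair occurs
exactly when, for each vertex $a$ of $\cP$, the weight monoid of some smooth
affine spherical $G(a)$-variety generates the cone $\R_{\ge0}(\cP-a)$ and the
group $\wl_0$.}

With this motivation, Paulus, Pezzini and Van Steirteghem \cite{ppvs} studied
three families of weight monoids. Their principal classification,
\cite[Propositions 3.7 and 3.16]{ppvs}, treats the case where $G$ is simple and
the cone is the whole chamber. It is Theorem~\ref{thm:main} below. All three
families are handled in \cite{ppvs} by computing spherical roots and applying
the characterization of smooth weight monoids from \cite{pvs}. That
characterization depends on the classification of wonderful varieties by
spherical systems and on Camus's criterion \cite{camus}, which in turn uses the
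classification of spherical modules. The later applications \cite{gvw,paulus-vs}
quote the lists of \cite{ppvs}. A smoothness criterion that can be stated without
tables was recently obtained by G.~Gagliardi, J.~Hofscheier and H.~Pearson
\cite{ghp}; it takes the spherical roots as input, and its proof also uses the
classification of spherical modules.

Our proofs need no spherical roots, no smoothness criterion, and no
classification of spherical subgroups or modules. For Theorem~\ref{thm:main} the
idea is the following. Write the variety as $G\times^HV$. The hypothesis on its
weight monoid forces
\[
\fh\subset[\fg,\fg],\qquad
\dim V=\dim\fh-\#\{\text{positive roots}\},\qquad \C[V]^{\fh}=\C,
\]
and this hypothesis is inherited by Levi subgroups. For Levi subgroups of type
$(\sA_1)^r$, $\sA_2$, $\sB_2$, $\sG_2$, $\sB_3$ and $\sD_4$, the three conditions
leave very little room for $\fh$. The resulting restrictions on the monoid turn
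out to be sufficient as well. This is carried out in Section~\ref{sec:sat}.
Sections~\ref{sec:sl2} and~\ref{sec:refl}, which are independent of it, treat the
group $\SL(2)\times\C^\times$ and the reflective monoids.

Let us indicate what is borrowed. The statements of the three theorems are from
\cite{ppvs}. The description $G\times^HV$ is the starting point of the
classification by Knop and Van Steirteghem \cite{kvs}, and the passage to Levi
subgroups is a standard tool, used in this form by I.~Losev
\cite[Section 5]{losev}. The varieties in Section~\ref{sec:sat} are known. They
are split symmetric spaces and finite quotients of the model varieties found in
the work of M.~Kr\"amer \cite{kramer}, I.~M.~Gelfand and A.~V.~Zelevinsky
\cite{gz} and D.~Luna \cite{luna-model}; see also \cite[Section 1]{pvs}. We
compute their weight monoids directly. That Section~\ref{sec:sl2} could be based
on the slice theorem was suggested in \cite[Remark 4.5]{ppvs}. In
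Section~\ref{sec:refl}, the analysis of the facets condenses that of
\cite[Section 5]{ppvs} (compare also \cite{woodward}), and explicit equations then
take the place of the smoothness criterion.

\subsection*{Notation}
Varieties are complex and irreducible, and $0\in\N$. The group $G$ is connected
and reductive, with Borel subgroup $B=TU$, Weyl group $W$, set of simple roots
$S$, character lattice $\wl$ of $T$, root lattice $\rl$ and monoid of dominant
weights $\dw$. Gothic letters denote Lie algebras, and $\fg'=[\fg,\fg]$. The
simple module of highest weight $\lambda$ is $V(\lambda)$. For $I\subset S$, the
corresponding standard parabolic subgroup has Levi subgroup $L_I\supset T$ and
unipotent radical $U_I$, and $G_I$ is the derived group of $L_I$. The symbols
$\alpha_i,\om_i,\eps_i$ have the same meaning as in \cite{bourbaki}.

We fix a Chevalley involution $\theta$ of $G$: it inverts $T$ and maps the root
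vector $e_\gamma$ to $-e_{-\gamma}$. Its fixed algebra $\fg^\theta$ is spanned by
the $e_\gamma-e_{-\gamma}$, so that $\fg=\fb\oplus\fg^\theta$. Up to conjugation,
$\fg^\theta$ is $\fso_2$ in $\fsl_2$, $\fso_3$ in $\fsl_3$,
$\fso_{\lceil r/2\rceil}\oplus\fso_{\lfloor r/2\rfloor}$ in $\fso_r$, and
$\fsl_2\oplus\fsl_2$ in $\fg_2$.

\section{Smooth affine spherical varieties}\label{sec:prelim}

A normal affine $G$-variety $X$ is \textbf{spherical} if $B$ has a dense orbit in
it. By \cite{vk}, this is equivalent to $\C[X]$ being multiplicity free. The
\textbf{weight monoid} $\wm(X)$ of an affine $G$-variety is the set of weights of
$T$ in $\C[X]^U$. A submonoid $\wm$ of $\dw$ is \textbf{smooth} if it is the
weight monoid of a smooth affine spherical $G$-variety. It has \textbf{full rank}
if $\Z\wm$ has finite index in $\wl$.

We rely on two general theorems. The first is a consequence of the slice theorem
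\cite{luna-slices}; see \cite[Corollary 2.2]{kvs}.

\begin{theorem}[Luna]\label{thm:luna}
Every smooth affine spherical $G$-variety $X$ is isomorphic to $G\times^HV$ for
some reductive subgroup $H$ of $G$ and some $H$-module $V$.
\end{theorem}

The projection $X\to G/H$ shows that a subgroup of $G$ with a fixed point in $X$
is conjugate to a subgroup of $H$. It also shows that
\begin{equation}\label{eq:fixed}
(V(\lambda)^*)^H\neq0\quad\Longrightarrow\quad\lambda\in\wm(X).
\end{equation}

The second is the local structure theorem of \cite{blv}, in the form given by
\cite[Theorem 2.3]{knop-motion}.

\begin{theorem}[Brion--Luna--Vust]\label{thm:lst}
Let $X$ be a normal affine $G$-variety and $f\in\C[X]$ a highest weight vector of
weight $\lambda$. Put $X_f=\{f\ne0\}$ and
$I=\{\alpha\in S:\la\alpha^\vee,\lambda\ra=0\}$. Then $X_f$ has a closed
$L_I$-stable subvariety $Y$ such that the action map $U_I\times Y\to X_f$ is an
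isomorphism.
\end{theorem}

In this situation $\C[Y]^{U\cap L_I}\cong\C[X_f]^U=\C[X]^U[f^{-1}]$. So if $X$ is
smooth and spherical, then $Y$ is a smooth affine spherical $L_I$-variety and
\begin{equation}\label{eq:loc}
\wm(Y)=\wm(X)+\Z\lambda .
\end{equation}

\begin{lemma}\label{lem:dim}
Let $X$ be a normal affine $G$-variety such that $\wm(X)$ has full rank. Then $X$
is spherical if and only if $\dim X=\dim B$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lst} to a product $f$ of $\dim T$ highest weight vectors
with linearly independent weights. Then $I=\emptyset$. The stabilizer in $B$ of a
point of $Y$ lies in $T$, and these weights are trivial on it, so it is finite.
Hence all $B$-orbits in $X_f$ have dimension $\dim B$.
\end{proof}

\section{\texorpdfstring{$G$}{G}-saturated weight monoids of full rank}
\label{sec:sat}

A submonoid $\wm$ of $\dw$ is \textbf{$G$-saturated} if $\wm=\Z\wm\cap\dw$. The
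$G$-saturated monoids of full rank are thus the monoids $\wm=\Chi\cap\dw$, where
$\Chi=\Z\wm$ runs through the subgroups of finite index in $\wl$. Let $S^+$ be
the set of sums $\alpha+\beta$ of two simple roots that are adjacent in the
Dynkin diagram.

\begin{theorem}[Paulus--Pezzini--Van Steirteghem]\label{thm:main}
Let $G$ be simple and simply connected, and let $\Chi\subset\wl$ be a subgroup of
finite index. The monoid $\Chi\cap\dw$ is smooth exactly in the following cases:
\begin{enumerate}[(1)]
\item $2\rl\subset\Chi\subset2\wl$;
\item $G$ has type $\sA_n$ with $n$ even, and $S^+\subset\Chi$;
\item $G$ has type $\sA_n$ with $n$ odd, $S^+\subset\Chi$, and the restrictions
of $\alpha_1^\vee,\alpha_3^\vee,\dots,\alpha_n^\vee$ to $\Chi$ are part of a
basis of the dual lattice $\Chi^*$;
\item $G$ has type $\sB_n$ with $n\ge2$, and
$S^+\cup\{2\alpha_n\}\subset\Chi\subset\la\om_1,\dots,\om_{n-1},2\om_n\ra_\Z$;
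\item $G$ has type $\sC_n$ with $n\geq2$, and $\Chi=\wl$.
\end{enumerate}
\end{theorem}

We prove in Section~\ref{sub:restr} that there are no other cases, and realize
the five cases in Sections~\ref{sub:sym}--\ref{sub:other}.

\subsection{Restrictions on the lattice}\label{sub:restr}
Until the end of the proof of Lemma~\ref{lem:B3D4}, \emph{$G$ is any connected
reductive group, $\Chi$ has finite index in $\wl$, and $X=G\times^HV$ is a smooth
affine spherical variety with $\wm(X)=\Chi\cap\dw$.}

Given $I\subset S$, choose $\lambda\in\wm(X)$ that is orthogonal to the simple
roots in $I$ and to no others. By \eqref{eq:loc}, the weight monoid of the
corresponding $L_I$-variety $Y\subset X$ consists of all $L_I$-dominant elements
of $\Chi$. So $(L_I,Y)$ satisfies our assumptions, \emph{with the same lattice
$\Chi$}. We refer to the passage from $(G,X)$ to $(L_I,Y)$ as
\textbf{localizing at $I$}.

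\begin{definition}
A simple root $\alpha$ is \textbf{even} if $\la\alpha^\vee,\Chi\ra\subset2\Z$,
and \textbf{odd} otherwise.
\end{definition}

\begin{lemma}\label{lem:basic}
The pair $(H,V)$ has the following properties.
\begin{enumerate}[(a)]
\item $\fh\subset\fg'$.
\item $\dim V=\dim\fh-\dim U$. In particular, $\dim\fh\ge\dim U$.
\item $\C[V]^{\fh}=\C$. In particular, the $\fh$-module $V$ has no trivial
summand.
\item If $\fh$ is conjugate to $\fg^\theta$, then all simple roots are even.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every character of $G$ has a positive multiple $\chi$ with
$\pm\chi\in\wm(X)$. The product of the two corresponding eigenfunctions is
$G$-invariant, hence a nonzero constant. So they vanish nowhere, and $\chi$ is
trivial on $H$.

(b) By Lemma~\ref{lem:dim}, $\dim G-\dim H+\dim V=\dim B$.

(c) The domain $\C[V]^{\fh}$ is integral over $\C[V]^H=\C[X]^G=\C$.

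(d) We may assume $\fh=\fg^\theta$. Then $X=G/H$ by (b), and the base point has a
dense $B$-orbit. No highest weight vector of $\C[X]$ vanishes there, so the
elements of $\wm(X)$ are trivial on $T\cap H$. This group contains
$\exp(\pi(e_\alpha-e_{-\alpha}))=\alpha^\vee(-1)$ for all $\alpha\in S$.
\end{proof}

\begin{lemma}\label{lem:A1}
\begin{enumerate}[(a)]
\item If $\alpha\in S$ is even, then $2\alpha\in\Chi$.
\item Let $J$ be a set of pairwise orthogonal odd simple roots. Then $G_J$ has a
fixed point in $X$, and the $\alpha^\vee|_\Chi$ with $\alpha\in J$ are part of a
basis of $\Chi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
First localize at a single root $\alpha$, so that $\fg'=\fsl_2$. By
Lemma~\ref{lem:basic}, $\fh$ is a Cartan subalgebra of $\fsl_2$ or all of
$\fsl_2$. In the first case $\alpha$ is even by Lemma~\ref{lem:basic}(d).
Moreover, the image of $H$ in $\PGL(2)$ normalizes a maximal torus, so in
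suitable coordinates it fixes the binary quartic $x^2y^2\in V(2\alpha)^*$. Hence
$2\alpha\in\Chi$ by \eqref{eq:fixed}. In the second case $V=\C^2$ by
Lemma~\ref{lem:basic}(b) and (c). Since $\C[V]$ is a quotient of the
$\fg'$-module $\C[X]$, the root $\alpha$ is odd. This proves (a), and it shows
that $G_{\{\alpha\}}$ has a fixed point in $X$ whenever $\alpha$ is odd.

For (b) we localize at $J$. Each $G_{\{\alpha\}}$ with $\alpha\in J$ is now normal
in $G$ and has a fixed point, so it lies in $H$. Therefore
$\fh=\fg'=(\fsl_2)^J$ and $\dim V=2|J|$. Every factor $\fsl_2$ acts nontrivially
on $X$, hence on $V$. A simple summand of the $\fh$-module $V$ on which exactly
$j$ factors act nontrivially has dimension at least $2^j\ge 2j$, and the value
$2j$ is attained only by $\C^2$ and $\C^2\otimes\C^2$. The latter has an
invariant quadratic form, so it is excluded by Lemma~\ref{lem:basic}(c). Counting
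dimensions, we find that $V$ is the direct sum of the defining modules of the
factors. These modules therefore occur in $\C[X]$, and so
$(\alpha^\vee)_{\alpha\in J}\colon\Chi\to\Z^J$ is surjective.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $\alpha,\beta\in S$ be adjacent and not both even. Then $\{\alpha,\beta\}$ is
not of type $\sG_2$, and $\alpha+\beta\in\Chi$.
\end{lemma}

\begin{proof}
Localize at $\{\alpha,\beta\}$. Then $\fh$ has dimension at least $3$, $4$ or $6$
in type $\sA_2$, $\sB_2$ or $\sG_2$, respectively. Unless it is one of the two
three-dimensional simple subalgebras of $\fsl_3$, it has rank $2$, and is thus
given by a closed root subsystem. Up to conjugation, this leaves the following
possibilities.
\[
\begin{array}{c|llll}
\fg'&\multicolumn{4}{c}{(\fh,\ \dim V)}\\ \hline
\fsl_3&(\fso_3,0)&(\fsl_2,0)&(\fgl_2,1)&(\fsl_3,5)\\
\fso_5&(\fso_3\oplus\fso_2,0)&(\fgl_2,0)&(\fso_4,2)&(\fso_5,6)\\
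\fg_2&(\fsl_2\oplus\fsl_2,0)&(\fsl_3,2)&(\fg_2,8)&
\end{array}
\]
The first entry of each row is excluded by Lemma~\ref{lem:basic}(d). The
nontrivial simple modules have dimensions $3,6,\dots$ for $\fsl_3$, dimensions
$4,5,10,\dots$ for $\fso_5$, and dimensions $7,14,\dots$ for $\fg_2$. So
Lemma~\ref{lem:basic}(c) excludes the four entries in which $\fh$ is one of these
algebras. This disposes of type $\sG_2$. In the remaining cases it suffices, by
\eqref{eq:fixed}, to find a nonzero $H$-fixed vector in $V(\alpha+\beta)$, which
is a self-dual module of the adjoint group.

In type $\sA_2$ this module is $\fsl_3$. Since $H$ normalizes
$[\fh,\fh]=\fsl_2$, its image in $\PGL(3)$ preserves the decomposition
$\C^3=\C^2\oplus\C$. It therefore fixes $\operatorname{diag}(1,1,-2)$.

In type $\sB_2$ the module is $\C^5$, and $\fgl_2\subset\fh\subset\fso_4$. The
image of $H$ in $\SO(5)$ preserves the line $(\C^5)^{\fh}$, so it lies in
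$\mathrm S(\mathrm O(4)\times\mathrm O(1))$. It also normalizes one of the two
simple ideals of $\fso_4$, namely $[\fh,\fh]$ if $\fh=\fgl_2$, and the
annihilator of $V$ if $\fh=\fso_4$. The elements of
$\mathrm O(4)\setminus\SO(4)$ interchange these ideals. So the image of $H$ lies
in $\SO(4)$ and fixes the line pointwise.
\end{proof}

\begin{lemma}\label{lem:B3D4}
If $I\subset S$ has type $\sB_3$ or $\sD_4$, then $I$ contains an even root.
\end{lemma}

\begin{proof}
Suppose not, and localize at $I$. With $m=3$ or $m=4$ we have the decomposition
\[
\fg'=\fso_{4+m}=\fk\oplus\fp,\qquad \fk=\fso_4\oplus\fso_m,\qquad
\fp=\C^4\otimes\C^m,
\]
which is orthogonal for the Killing form, and $\fk$ is conjugate to $\fg^\theta$.
The set $J=I\setminus\{\alpha_2\}$ consists of pairwise orthogonal roots, and
$\fg_J=\fsl_2\oplus\fso_m$, where $\fsl_2$ is a simple ideal of $\fso_4$. By
Lemma~\ref{lem:A1}(b) we may assume $\fg_J\subset\fh$.

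As a $\fg_J$-module, $\fp$ is the sum of two copies of the simple module
$\C^2\otimes\C^m$, which does not occur in $\fk$. Hence
$\fh=(\fh\cap\fk)\oplus(\fh\cap\fp)$. Because $H$ is reductive, the Killing form
of $\fg'$ is nondegenerate on $\fh$, and so on $\fh\cap\fp$. But
$\C^2\otimes\C^m$ is symplectic, so it has no nonzero invariant symmetric form.
Thus $\fh\cap\fp$ is $0$ or $\fp$.

In the first case $\fh\subset\fk$. Lemma~\ref{lem:basic}(b) gives $\fh=\fk$,
which contradicts Lemma~\ref{lem:basic}(d). In the second case $\fh=\fg'$, since
$\fp$ generates $\fg'$, and $\dim V$ is $12$ or $16$. The nontrivial simple
modules of $\fso_7$ and $\fso_8$ of dimension at most $16$ are the vector and
(half-)spin modules. They all have an invariant quadratic form, which contradicts
Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $G$ be simple and simply connected. If $\Chi\cap\dw$ is smooth, then $\Chi$
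is one of the lattices listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
If all simple roots are even, then (1) holds by Lemma~\ref{lem:A1}(a).

Next suppose that both parities occur, and let $\alpha$ be an odd root adjacent
to an even root $\beta$. By Lemma~\ref{lem:rank2}, $\alpha+\beta\in\Chi$. So
$\la\beta^\vee,\alpha\ra$ is even, that is, equal to $-2$. Thus the parity changes
only along the unique double edge, whose short end is $\beta$. A second neighbour
$\gamma$ of $\beta$ would be even, although $\la\gamma^\vee,\alpha+\beta\ra=-1$.
Hence $G$ has type $\sB_n$, and $\beta=\alpha_n$ is the only even root. Now
Lemmas~\ref{lem:A1}(a) and~\ref{lem:rank2} give (4).

Finally suppose that all simple roots are odd. By Lemmas~\ref{lem:rank2}
and~\ref{lem:B3D4}, we have $S^+\subset\Chi$, and there is no subdiagram $\sG_2$,
$\sB_3$ or $\sD_4$. So $G$ has type $\sA_n$ or $\sC_n$. By
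Lemma~\ref{lem:A1}(b), the coroots $\alpha_1^\vee,\alpha_3^\vee,\dots$ restrict
to part of a basis of $\Chi^*$. In type $\sA_n$ this gives (2) or (3). In type
$\sC_n$ it shows that $\nu=\alpha_1^\vee+\alpha_3^\vee+\cdots$ maps $\Chi$ onto
$\Z$. Here $\la\nu,\eps_i\ra=(-1)^{i-1}$, so the kernel of $\nu$ on $\wl$ is
generated by the $\eps_i-\eps_{i+2}$ and $\eps_{n-1}+\eps_n$. These are the
elements of $S^+$. Therefore $\Chi=\wl$, which is (5).
\end{proof}

\subsection{Symmetric spaces}\label{sub:sym}
For the rest of Section~\ref{sec:sat}, $G$ is simple and simply connected. Let
$A\subset T$ be the common kernel of the elements of $\Chi$. This group is
finite, and $\Chi$ consists of all the weights that are trivial on it. Case (1)
is a variant of the Cartan--Helgason theorem, and we include the argument.

\begin{proof}[Proof of smoothness in case (1)]
Let $H_0$ be the identity component of $G^\theta$. The roots take the values
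$\pm1$ on $A$, so $A$ normalizes $H_0$. The group $AH_0$ is reductive and $BH_0$
is dense in $G$. Hence $X=G/AH_0$ is smooth, affine and spherical. Since $A$
fixes a point of the dense $B$-orbit, $\wm(X)\subset\Chi\cap\dw$.

Conversely, let $\lambda=2\mu\in\Chi\cap\dw$. The twist of $V(\mu)$ by $\theta$
is the dual module. So $V(\mu)$ has a nondegenerate bilinear form with
$(gu,\theta(g)u')=(u,u')$ for $g\in G$. Distinct weight spaces are orthogonal,
whence $(v,v)\ne0$ for a highest weight vector $v$. The function
$f(g)=(g^{-1}v,g^{-1}v)$ satisfies
\[
f(bh)=\lambda(b)^{-1}(v,v)\qquad(b\in B,\ h\in H_0).
\]
For $a\in A$ it follows that $f(bha)=f(ba\cdot a^{-1}ha)=f(bh)$. By density, $f$
descends to a highest weight vector of weight $\lambda$ in $\C[X]$.
\end{proof}

\subsection{Groups of type \texorpdfstring{$\sA$}{A}}\label{sub:A}
The remaining cases all use the same classical Pfaffians. Let $E$ be a vector
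space with basis $e_1,\dots,e_r$. For
$(v,w)\in\mathcal E:=E^*\oplus\bigwedge^2E^*$ put
\[
z_{2j}=w^{\wedge j},\qquad z_{2j+1}=v\wedge w^{\wedge j},\qquad
f_k(v,w)=z_k(e_1,\dots,e_k)\quad(1\le k\le r).
\]
The polynomial $f_k$ is an eigenvector of weight $\eps_1+\dots+\eps_k$ for the
upper triangular matrices. For $x,y\in\C^\times$, the map
\begin{equation}\label{eq:scaling}
(v,w)\longmapsto(xv,\,xyw)
\end{equation}
commutes with $\GL(E)$. It multiplies $f_k$ by the product of the first $k$ terms
of the sequence $x,y,x,y,\dots$

\begin{proof}[Proof of smoothness in cases (2) and (3)]
Let $r=n+1$, $G=\SL(E)$ and $X_0=\{f_r=1\}\subset\mathcal E$. This hypersurface is
$\SL(r)/\Sp(r-1)$ if $r$ is odd, and $E^*\times\SL(r)/\Sp(r)$ if $r$ is even. It
is a smooth affine variety of dimension $\binom{r+1}2-1=\dim B$. Since
$\C^\times X_0$ is dense in $\mathcal E$, the homogeneous polynomials
$f_1,\dots,f_n$ are nonzero on $X_0$. Their weights are $\om_1,\dots,\om_n$. So
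$\wm(X_0)=\dw$, and $X_0$ is spherical by Lemma~\ref{lem:dim}.

As $\alpha_i+\alpha_{i+1}=\eps_i-\eps_{i+2}$ lies in $\Chi$, every $a\in A$ has
the form $\operatorname{diag}(x,y,x,y,\dots)$. Let $a$ act by \eqref{eq:scaling}.
This multiplies $f_r$ by $\det a=1$, and $f_k$ by $\om_k(a)$ for $k\le n$. Hence
$X_0/A$ is an affine spherical $G$-variety with weight monoid $\Chi\cap\dw$.

To see that it is smooth, we check that $A$ acts freely. Suppose that $a$ fixes
$(v,w)\in X_0$. Since $w\neq0$, we have $xy=1$. In case (2) also $v\ne0$, so
$a=1$. In case (3) we have $a=\nu(x)$ for the cocharacter
$\nu=\alpha_1^\vee+\alpha_3^\vee+\dots+\alpha_n^\vee$. By hypothesis there is
$\lambda\in\Chi$ with $\la\nu,\lambda\ra=1$. So $x=\lambda(a)=1$, and again $a=1$.
\end{proof}

\subsection{Groups of types \texorpdfstring{$\sB$ and $\sC$}{B and C}}
\label{sub:other}
Here $E$ is the defining module of $\SO(2n+1)$ or $\Sp(2n)$. We take the bilinear
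form to be antidiagonal, with entries $1$ in the orthogonal case, and $B$ to be
upper triangular. In both types $\dim B=n^2+n$.

\begin{proof}[Proof of smoothness in case (4)]
The upper bound for $\Chi$ is $\rl=\bigoplus\Z\eps_i$, the character lattice of
$\SO(2n+1)$. The set $S^+\cup\{2\alpha_n\}$ consists of the $\eps_i-\eps_{i+2}$,
$\eps_{n-1}$ and $2\eps_n$. It generates the subgroup
\[
\Chi_1=\Bigl\{\sum c_i\eps_i\in\rl : c_n+c_{n-2}+c_{n-4}+\cdots\text{ is even}\Bigr\}
\]
of index $2$. So $\Chi$ is $\rl$ or $\Chi_1$.

Let $X_0\cong\SO(2n+1)/\GL(n)$ be the orbit of the point
$\bigl(e_{n+1}^*,\ \sum_{i\le n}e_i^*\wedge e_{2n+2-i}^*\bigr)$ of $\mathcal E$.
It is smooth and affine of dimension $n^2+n$. For $k\le n$, the form $z_k$ is
nonzero at this point and $\bigwedge^kE^*$ is a simple module, so $f_k$ is nonzero
on $X_0$. The weights of $f_1,\dots,f_n$ generate $\rl\cap\dw$. Thus
$\wm(X_0)=\rl\cap\dw$, and $X_0$ is spherical by Lemma~\ref{lem:dim}.

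Let $\iota$ be the involution \eqref{eq:scaling} with $x=(-1)^n$ and $y=-x$. It
preserves $X_0$, because on the base point it agrees with the element of
$\SO(2n+1)$ that exchanges $e_i$ and $e_{2n+2-i}$ for $i\le n$ and multiplies
$e_{n+1}$ by $(-1)^n$. It changes the sign of $w$, so it has no fixed point in
$X_0$. It multiplies the highest weight vector of weight $\sum c_i\eps_i$ by
$(-1)^{c_n+c_{n-2}+\cdots}$. Hence $X_0/\iota$ is smooth with weight monoid
$\Chi_1\cap\dw$.
\end{proof}

\begin{proof}[Proof of smoothness in case (5)]
Put $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. Write $E$ as an orthogonal
sum $E_1\oplus E_2$ of symplectic subspaces of dimensions $2p$ and $2q$. The
smooth affine variety
\[
X=\Sp(E)\times^{\Sp(E_1)\times\Sp(E_2)}E_1^*
\]
has dimension $4pq+2p=n^2+n$. We regard forms on $E_1$ as forms on $E$ via the
projection, and let $w$ be the symplectic form of $E_1$. Then
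$[g,v]\mapsto g\cdot(v,w)$ is an equivariant map $X\to\mathcal E$. By
Lemma~\ref{lem:dim} it suffices to show that $f_1,\dots,f_n$, whose weights are
$\om_1,\dots,\om_n$, pull back to nonzero functions.

Choose a linear embedding $E_2\to E_1$ that reverses the sign of the symplectic
form. Let $F$ be its graph, enlarged for odd $n$ by a line in $E_1$ orthogonal to
the image. Then $F$ is Lagrangian, it projects injectively to $E_1$, and $w|_F$
has rank $2q$. The group $\Sp(E)$ is transitive on the bases of Lagrangian
subspaces. After moving the decomposition, we may therefore assume that
$F=\la e_1,\dots,e_n\ra_\C$ and $w|_F=\sum_{i\le q}e_{2i-1}^*\wedge e_{2i}^*$.
Given $k\le n$, choose $v\in E_1^*$ with $v|_F=e_k^*$. Then $f_k(v,w)\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. As in \cite{ppvs}, one passes
from monoids to varieties by Losev's theorem \cite{losev} that smooth affine
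spherical $G$-varieties with equal weight monoids are equivariantly isomorphic.
We do not use that theorem in the proofs of Theorems~\ref{thm:main},
\ref{thm:sl2} and~\ref{thm:refl}.

\begin{corollary}
Let $G$ be simple and simply connected. Up to isomorphism, the smooth affine
spherical $G$-varieties with a $G$-saturated weight monoid of full rank are those
constructed in Sections~\ref{sub:sym}--\ref{sub:other}, one for each lattice in
Theorem~\ref{thm:main}.
\end{corollary}

\section{The group \texorpdfstring{$\SL(2)\times\C^\times$}{SL(2) x C*}}
\label{sec:sl2}

Let $G=\SL(2)\times\C^\times$. In this section $T$ is the diagonal torus of
$\SL(2)$, with normalizer $N(T)$ and fundamental weight $\om$, and $\eps$ is the
identity character of $\C^\times$. We write $\C_b$ for the one-dimensional
$G$-module whose coordinate has weight $b\eps$. The pair $(Y,M)$ stands for one of
\[
(\text{point},\{0\}),\qquad(\C_b,\N)\ \text{ with }b\in\Z\setminus\{0\},\qquad
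(\C_b\setminus\{0\},\Z)\ \text{ with }b\in\N\setminus\{0\}.
\]
Thus $\C[Y]$ has a basis $(y^k)_{k\in M}$, where $y^k$ has weight $kb\eps$.

\begin{theorem}[{\cite[Theorem 4.3 and Corollary 4.4]{ppvs}}]\label{thm:sl2}
Up to isomorphism, the smooth affine spherical $G$-varieties and their weight
monoids are those in Table~\ref{table:sl2}.
\end{theorem}

\begin{table}[ht]
\caption{Here $j$ runs through $\N$ and $k$ through $M$. The last column gives
the corresponding items of \cite[Theorem 4.3]{ppvs}.}\label{table:sl2}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$X$&elements of $\wm(X)$&conditions&items\\ \hline
1&$Y$&$kb\eps$&&1, 2, 3\\ \hline
2&$(\C^2\otimes\C_c)\times Y$&$j(\om+c\eps)+kb\eps$&
$c\in\Z$; $0\le c<b$ if $M=\Z$&4, 6, 13\\ \hline
3&$S^2\C^2\otimes\C_b$&$j(2\om+b\eps)+2kb\eps$&$b\neq0$, $M=\N$&12\\ \hline
4&$\SL(2)\times^TY$&$(2j+|k|a)\om+kb\eps$&$T$ acts by $a\om$, $a\in\N$&
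5, 7, 8, 10, 11\\ \hline
5&$\SL(2)/N(T)\times Y$&$4j\om+kb\eps$&&5, 7, 8\\ \hline
6&$\SL(2)\times^{N(T)}Y$&$2j\om+kb\eps$, $j+k$ even&
$N(T)$ acts by sign, $M\neq\{0\}$&9, 14\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Let $X=G\times^HV$ be spherical, so that $\dim X\le3$, and let $R$ be the image
of $H$ in $\SL(2)$. Since $X$ maps onto $\SL(2)/R$, a Borel subgroup of $\SL(2)$
has a dense orbit there. So the reductive group $R$ is infinite, and we may assume
that it is $\SL(2)$, $T$ or $N(T)$.

Suppose that $R=\SL(2)$. Taking commutators shows that $H=\SL(2)\times C$ for a
subgroup $C$ of $\C^\times$. Then $V$ extends to a $G$-module, and
$X\cong V\times\C^\times/C$. If $C$ has finite order $b$, then $\dim V\le2$ and
$\C[V]^{\SL(2)}=\C$. So $V$ is $0$ or $\C^2\otimes\C_c$, where $c$ matters only
modulo $b$. If $C=\C^\times$, then $X=V$ has dimension at most $3$. It has at
most one summand $\C_b$, because $\C^\times$ has no dense orbit in a plane.
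Moreover, $\C[X]^G=\C$ forces $b\neq0$ in a summand $\C_b$ or
$S^2\C^2\otimes\C_b$. We arrive at rows 1--3. Their weight monoids follow from
the fact that $\C[\C^2]^U$ is generated by one coordinate, and $\C[S^2\C^2]^U$ by
one coordinate and the discriminant.

Now suppose that $R$ is $T$ or $N(T)$. Then $X=\SL(2)\times^RY$, where
$Y=(R\times\C^\times)\times^HV$ has dimension at most $1$ and is a vector bundle
over a quotient of $\C^\times$. So $Y$ is a point, a one-dimensional module, or a
one-dimensional quotient of $\C^\times$. In the last case $R$ commutes with the
translations of $Y$, so it acts by translations. In all cases, then,
$R\times\C^\times$ acts on $Y$ through a character. If $Y$ is a curve, then
$\dim X=\dim B$, so $\C^\times$ acts nontrivially. Hence $Y$ is one of the
varieties above. For $R=T$ the character of $R$ is $a\om$, and conjugation by
$N(T)$ makes $a\ge0$. For $R=N(T)$ it is trivial or the sign character of
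$N(T)/T$. We arrive at rows 4--6. By Frobenius reciprocity,
\[
\C[X]\cong\bigoplus_{m\in\N,\ k\in M}
V(m\om+kb\eps)\otimes\bigl(S^m\C^2\otimes\C y^k\bigr)^R ,
\]
where the second factor is a multiplicity space. The weights of $S^m\C^2$ are
$m\om,(m-2)\om,\dots,-m\om$, each with multiplicity one, and $N(T)$ acts on the
zero weight space of $S^{2j}\C^2$ by the $j$-th power of the sign. This yields
the stated monoids.

These computations also show that every variety in the table has a multiplicity
free coordinate ring, which proves the converse.
\end{proof}

\section{Reflective monoids and polytopes}\label{sec:refl}

We return to an arbitrary connected reductive group $G$. Let $\wm\subset\dw$ be a
finitely generated monoid of full rank with $\wm=\Z\wm\cap\R_{\ge0}\wm$. Write
$E(\wm)\subset(\Z\wm)^*$ for the set of primitive inward normals to the facets of
$\R_{\ge0}\wm$. One calls $\wm$ \textbf{reflective} if $W$ permutes the
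hyperplanes spanned by these facets and each facet meets the open dominant
chamber.

\begin{theorem}[{\cite[Theorem 5.10]{ppvs}}]\label{thm:refl}
If $\wm$ is reflective, $S\subset\Z\wm$, and $E(\wm)$ is part of a basis of
$(\Z\wm)^*$, then the simple roots of $G$ are pairwise orthogonal and $\wm$ is
smooth.
\end{theorem}

\begin{proof}
Extend $E(\wm)=\{\delta_1,\dots,\delta_m\}$ to a basis
$\delta_1,\dots,\delta_n$, with dual basis $\lambda_1,\dots,\lambda_n$. Then $\wm$
is generated by $\lambda_1,\dots,\lambda_m,\pm\lambda_{m+1},\dots,\pm\lambda_n$.
These weights are dominant, so each simple coroot is an $\N$-linear combination
of $\delta_1,\dots,\delta_m$. Since $S\subset\Z\wm$, the group $W$ preserves
$\Z\wm$. It therefore permutes $\pm\delta_1,\dots,\pm\delta_m$.

Let $\alpha\in S$. Take any $i\le m$ with $\la\delta_i,\alpha\ra\ne0$; there is
one because $\la\alpha^\vee,\alpha\ra=2$. Then
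\[
\la\delta_i,\alpha\ra\,\alpha^\vee=\delta_i-s_\alpha\delta_i=\delta_i\pm\delta_j
\]
for some $j\le m$. No facet lies in a wall, so $j\ne i$. Comparing coefficients
gives $\la\delta_i,\alpha\ra=1$ and $\alpha^\vee=\delta_i+\delta_j$. In
particular, the pair $P_\alpha=\{i,j\}$ depends only on $\alpha$. For $k\le m$ we
thus have $\la\delta_k,\alpha\ra=1$ if $k\in P_\alpha$, and
$\la\delta_k,\alpha\ra=0$ otherwise. If $\beta\in S\setminus\{\alpha\}$, then
$0\ge\la\beta^\vee,\alpha\ra=|P_\alpha\cap P_\beta|$. So the pairs are disjoint
and the simple roots are orthogonal.

Let $x_k$ be a variable in $V(\lambda_k)^*$. If $k$ belongs to no pair, then $x_k$
is a scalar coordinate of weight $\lambda_k$. If $P_\alpha=\{i,j\}$, then $x_i$
and $x_j$ lie in copies of the defining module of $G_{\{\alpha\}}\cong\SL(2)$. The
function $\det(x_i,x_j)$ is then a $G$-eigenvector of weight
$\lambda_i+\lambda_j-\alpha$. By the above, this weight has the form
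$\sum_{k>m}c_{\alpha k}\lambda_k$ with $c_{\alpha k}\in\Z$. So the conditions
\[
x_k\ne0\quad(k>m),\qquad
\det(x_i,x_j)=\prod_{k>m}x_k^{c_{\alpha k}}\quad
(\alpha\in S,\ P_\alpha=\{i<j\})
\]
define a $G$-stable subset $X$ of $\bigoplus_kV(\lambda_k)^*$. Dividing each
$x_j$ by the monomial on the right identifies $X$, $U$-equivariantly, with the
smooth affine variety
\[
\SL(2)^{|S|}\times\C^{m-2|S|}\times(\C^\times)^{n-m}.
\]
The functions on $\SL(2)$ that are left invariant under the upper unitriangular
matrices are the polynomials in the bottom row. Therefore
$\C[X]^U=\C[u_1,\dots,u_m,u_{m+1}^{\pm1},\dots,u_n^{\pm1}]$, where $u_k$ is the
coordinate of $x_k$ of weight $\lambda_k$. Hence $X$ is spherical and
$\wm(X)=\wm$.
\end{proof}

A polytope $\cP\subset\ft^+$ of full dimension is \textbf{reflective} if each
facet meets the interior of $\ft^+$ and, for each $a\in\cP$, the stabilizer $W_a$
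permutes the affine hyperplanes spanned by the facets through $a$. It is
\textbf{Delzant} for a lattice $\wl_0\subset\wl$ if the cone $\R_{\ge0}(\cP-a)$
at each vertex $a$ is spanned by a basis of $\wl_0$. We recover
\cite[Corollary 5.11]{ppvs} by the argument given there. The case $\wl_0=\wl$
contains the existence part of C.~Woodward's theorem
\cite[Theorem 1.3]{woodward}.

\begin{corollary}
Let $\cP$ be reflective and Delzant for $\wl_0$, and suppose that $\wl_0$ contains
every simple root that is orthogonal to a vertex of $\cP$. Then $(\cP,\wl_0)$ is
the pair attached to a multiplicity free Hamiltonian $K$-manifold.
\end{corollary}

\begin{proof}
For each vertex $a$, Theorem~\ref{thm:refl} applies to the group $G(a)$ and the
monoid $\wl_0\cap\R_{\ge0}(\cP-a)$. So Knop's condition from
Section~\ref{sec:intro} is satisfied.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres
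IV--VI}, Hermann, Paris, 1968.

\bibitem{blv} M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes
sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem{camus} R.~Camus, \emph{Vari\'et\'es sph\'eriques affines lisses}, Ph.D.
thesis, Institut Fourier, Grenoble, 2001.

\bibitem{ghp} G.~Gagliardi, J.~Hofscheier and H.~Pearson, \emph{Toricness and
smoothness criteria for spherical varieties}, arXiv:2601.06376.

\bibitem{gz} I.~M.~Gelfand and A.~V.~Zelevinsky, \emph{Representation models for
classical groups and their higher symmetries}, Ast\'erisque, hors s\'erie (1985),
117--128.

\bibitem{gvw} O.~Goertsches, B.~Van Steirteghem and N.~Wardenski,
\emph{Multiplicity free $\mathrm U(2)$-actions and triangles}, arXiv:2208.02099.

\bibitem{knop-motion} F.~Knop, \emph{The asymptotic behavior of invariant
collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem{knop-ham} F.~Knop, \emph{Automorphisms of multiplicity free Hamiltonian
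manifolds}, J. Amer. Math. Soc. \textbf{24} (2011), 567--601.

\bibitem{kvs} F.~Knop and B.~Van Steirteghem, \emph{Classification of smooth
affine spherical varieties}, Transform. Groups \textbf{11} (2006), 495--516.

\bibitem{kramer} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

\bibitem{losev} I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier
\textbf{59} (2009), 1105--1134.

\bibitem{luna-slices} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973), 81--105.

\bibitem{luna-model} D.~Luna, \emph{La vari\'et\'e magnifique mod\`ele}, J.
Algebra \textbf{313} (2007), 292--319.

\bibitem{ppvs} K.~Paulus, G.~Pezzini and B.~Van Steirteghem, \emph{On some
families of smooth affine spherical varieties of full rank}, Acta Math. Sin.
(Engl. Ser.) \textbf{34} (2018), 563--596; arXiv:1705.05357.

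\bibitem{paulus-vs} K.~Paulus and B.~Van Steirteghem, \emph{Quasi-Hamiltonian
model spaces}, arXiv:1901.00634.

\bibitem{pvs} G.~Pezzini and B.~Van Steirteghem, \emph{Combinatorial
characterization of the weight monoids of smooth affine spherical varieties},
Trans. Amer. Math. Soc. \textbf{372} (2019), 2875--2919; arXiv:1510.04266.

\bibitem{vk} \`E.~B.~Vinberg and B.~N.~Kimel'fel'd, \emph{Homogeneous domains on
flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal.
Appl. \textbf{12} (1978), 168--174.

\bibitem{woodward} C.~Woodward, \emph{The classification of transversal
multiplicity-free group actions}, Ann. Global Anal. Geom. \textbf{14} (1996),
3--42.

\end{thebibliography}

\end{document}
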